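# The Neuwirth conjecture for (1,1)-knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neuwirth conjectured in 1963 that every nontrivial knot in $S^3$ is a nonseparating curve on a closed surface whose intersection with the knot exterior is essential. Most known cases come from essential nonorientable spanning surfaces, and Dunfield found a hyperbolic knot that has none. We prove the conjecture for all (1,1)-knots, a class that contains Dunfield's knot. The surface is a Heegaard surface, built from a geodesic in a CAT(0) square complex. We also prove the conjecture for satellites with arbitrary companion whose pattern is a (1,1)-pattern of wrapping number at least two.

## 1. Introduction

Let $K\subset S^3$ be a knot with exterior $E(K)$. A *Neuwirth surface* for $K$ is a closed surface $F\supset K$ such that $F\cap E(K)$ is connected and essential, that is, incompressible, $\partial$-incompressible and not $\partial$-parallel.

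**Neuwirth Conjecture** [Ne]. *Every nontrivial knot in $S^3$ has a Neuwirth surface.*

**Previous results.** Culler and Shalen [CS] showed that every nontrivial knot exterior contains a separating essential surface with nonempty boundary. Their theorem controls neither the slope nor the number of boundary curves.

The conjecture itself holds for torus knots and cable knots, for alternating knots [Au], and more generally for adequate knots [Oz]. Ozawa and Rubinstein [OR] proved it for Montesinos knots, for generalized arborescently alternating knots, and for all but two knots with at most 11 crossings. They also showed that it pulls back under proper degree one maps of exteriors. See [OR] for further cases and [Ki, Remark 5.19] for a recent discussion.

In almost all these cases, $F\cap E(K)$ is the frontier of a neighbourhood of an essential nonorientable spanning surface. Ozawa and Rubinstein conjectured that every prime non-torus knot has such a spanning surface. Dunfield [Du] disproved this with the hyperbolic knot $k6_{36}$, and verified by computer that this knot still has a Neuwirth surface.

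**New results.** A knot is a *(1,1)-knot* if some Heegaard torus of $S^3$ cuts it into two arcs, each $\partial$-parallel in its solid torus. This class contains the torus knots, the 2-bridge knots, the 1-bridge braids and the satellite knots of tunnel number one [MS]. It also contains Dunfield's knot (see Section 5), so it cannot be handled by spanning surfaces.

**Theorem 1.** *Every nontrivial (1,1)-knot has a Neuwirth surface. It can be taken to be a Heegaard surface of $S^3$ consisting of $n\ge1$ parallel Heegaard tori joined by $n-1$ tubes.*

The construction is explicit, and formula (5.1) gives the resulting integral boundary slope.

A *(1,1)-pattern* is a knot in a solid torus $V$ that lies in a collar of $\partial V$ and on which the collar coordinate has exactly one local maximum and one local minimum. Its *wrapping number* is the least number of points in which it meets a meridian disc of $V$.

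**Theorem 2.** *Every satellite knot whose pattern is a (1,1)-pattern of wrapping number at least two has a Neuwirth surface.*

**Corollary 3.** *Let $K$ be a nontrivial (1,1)-knot.*

1. *For some $n\ge1$, the group of $K$ is a free product of two free groups of rank $n$, amalgamated along a free group of rank $2n-1$.*
2. *If $K$ is not a torus knot, some integral surgery on $K$ contains a closed separating incompressible surface of positive genus.*
3. *Every knot whose exterior admits a proper degree one map to $E(K)$ satisfies the Neuwirth Conjecture.*

We do not settle the conjecture for all knots, or even for all knots of tunnel number one.

**Method.** A (1,1)-knot is described by a path in the plane that avoids the integer lattice. We pull this path taut. Each straight segment gives a torus, and each lattice point touched gives a tube. Tautness makes the resulting surface incompressible except possibly at its two ends, and a separate argument repairs the ends.

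Frías [Fr] used taut paths in the punctured plane to parametrize (1,1)-knots. Cho, McCullough and Seo [CMS] studied positions of (1,1)-knots on tubed parallel tori. The new ingredients here are a criterion for such a position to be essential (Proposition A) and a proof that the criterion can always be met (Proposition B).

## 2. The pegboard

### 2.1. A square complex

Let $T=\mathbb R^2/\mathbb Z^2$, and let $o\in T$ be the image of the origin. Let $X^\circ$ be the universal cover of $\mathbb R^2\setminus\mathbb Z^2$, which is also the universal cover of $T\setminus\{o\}$. The unit squares of the plane, with their corners removed, lift to $X^\circ$. The adjacency graph of the lifts is a 4-valent tree.

Putting the corners back gives a Euclidean square complex $X$ with a projection $\pi:X\to\mathbb R^2$. We call its vertices *pegs*. Infinitely many squares wind around each peg, and the link of a peg is a line. The rank two free group $\Gamma=\pi_1(T\setminus\{o\})$ acts on $X$ by isometries.

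Starting from one square and repeatedly crossing horizontal edges, we obtain a *column*, which projects homeomorphically to a strip $[k,k+1]\times\mathbb R$. *Rows* are defined in the same way by crossing vertical edges. A *vertical wall* is a connected component of the union of all vertical edges, and a *horizontal wall* is defined similarly.

We use the following facts.

**(X1)** Each closed edge separates $X$ into two sides, corresponding to the two sides of the dual edge in the tree. Hence the union of the squares in a finite subtree is a disc, and $X$ is simply connected.

**(X2)** By the link condition, $X$ is CAT(0) [BH, II.5]. Thus any two points $a,b$ are joined by a unique geodesic $[a,b]$, local geodesics are geodesics, and $t\mapsto d(\alpha(t),\beta(t))$ is convex for unit speed geodesics $\alpha,\beta$. Two geodesic lines at bounded distance bound a convex flat strip, possibly of width zero [BH, II.1–II.2].

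**(X3)** A lift to $X$ of a straight segment in the plane is a geodesic, because $\pi$ is 1-Lipschitz. So edges, rows and columns are convex. The discs in (X1) are also convex, since a geodesic leaving one would have to leave and return through the same closed boundary edge.

**(X4)** Call $M\in X^\circ$ a *centre* if $2\pi(M)\in\mathbb Z^2$. The half-turn of the plane about $\pi(M)$ preserves the grid, and lifts to an isometric involution $\iota_M$ of $X$ fixing $M$. It acts as $-1$ near $M$. So for every $z\in X$, the path $[z,M]\cup[M,\iota_Mz]$ is a geodesic with midpoint $M$.

### 2.2. Knots from pairs of pegs

Write
$$S^3=V_0\cup (T\times[0,1])\cup V_1,$$
where $V_0$ is a solid torus with boundary $T\times\{0\}$ and vertical meridian $(0,1)$. There are two cases.

- In the *standard case*, $V_1$ is a solid torus with horizontal meridian $(1,0)$.
- In the *satellite case*, $V_1$ is the exterior of a nontrivial knot.

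Let $\gamma:[0,1]\to X$ be a piecewise smooth path from a peg $P$ to a peg $P'$, straight near its ends, with interior in $X^\circ$. Put
$$K_\gamma=\{(\pm\tfrac12\pi\gamma(t),\,t): 0\le t\le1\}\subset T\times[0,1].$$
The two points at level $t$ coincide in $T$ exactly when $\pi\gamma(t)\in\mathbb Z^2$, that is, when $t$ is $0$ or $1$. So $K_\gamma$ is a knot.

Any two such paths from $P$ to $P'$ are homotopic through such paths, because $X^\circ$ is simply connected and the links of pegs are connected. Hence the isotopy class of $K_\gamma$ depends only on $P$ and $P'$. We denote it by $K(P,P')$.

**Lemma 2.1.**

1. *Every (1,1)-knot is some $K(P,P')$ in the standard case. Every (1,1)-pattern is some $K(P,P')$ in the solid torus $V_0\cup (T\times[0,1])$.*
2. *Moving $P$ within its vertical wall does not change the isotopy class of $K(P,P')$ in this solid torus. In the standard case, moving $P'$ within its horizontal wall does not change the knot type.*
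3. *$K(P,P)$ is an unknot contained in a small ball.*

*Proof.* (1) Push the two $\partial$-parallel arcs of a (1,1)-knot close to the Heegaard torus, one on each side. The knot then lies in $T\times[0,1]$ with a single minimum, at level $0$, and a single maximum, at level $1$. For a pattern this holds by definition.

The knot is now the union of the graphs of two piecewise linear paths in $T$ that agree only at $t=0,1$. Lift them to paths $p,q$ in $\mathbb R^2$, and translate level $t$ by $-\frac12(p(t)+q(t))$. This homeomorphism is isotopic to the identity. It carries the knot to $K_\gamma$, where $\gamma$ is a lift of $q-p$ to $X$.

(2) Let $[P,P^*]$ be a vertical edge. Choose paths from $P$ and from $P^*$ that run along this edge to its midpoint and then agree. In each knot, flatten the arc coming from this initial part into $T\times\{0\}$. The two flattened arcs are complementary arcs of a vertical circle in $T$, and the knots are otherwise equal. This circle bounds a meridian disc of $V_0$, so the knots are isotopic. The horizontal statement is symmetric.

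(3) Take a short straight path out of $P$ and back. ∎

### 2.3. Admissible chains

A *segment* is a geodesic joining two distinct pegs with no peg in its interior. A *chain* is a sequence of pegs $P_0,\dots,P_n$, with $n\ge1$, such that each $[P_{i-1},P_i]$ is a segment. Write
$$k_i=(x_i,y_i)=\pi(P_i)-\pi(P_{i-1}).$$
This is a primitive integer vector, and the midpoint $M_i$ of $[P_{i-1},P_i]$ is a centre.

**Definition.** A chain is *admissible* if the geodesic $[M_i,M_{i+1}]$ contains a peg for each $1\le i<n$.

A geodesic between distinct pegs, subdivided at all the pegs on it, is an admissible chain, since $[M_i,M_{i+1}]$ then contains $P_i$.

**Proposition A.** *Let $P_0,\dots,P_n$ be an admissible chain with $|x_1|\ge2$. In the standard case, assume also that $|y_n|\ge2$. Then $K(P_0,P_n)$ has a Neuwirth surface consisting of $n$ level tori joined by $n-1$ tubes. In the standard case this is a Heegaard surface.*

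**Proposition B.** *Let $W$ be a vertical wall and $W'$ a horizontal wall, with $W\cap W'=\emptyset$. Then there is an admissible chain from a peg of $W$ to a peg of $W'$ with $|x_1|\ge2$ and $|y_n|\ge2$.*

*Proof of Theorem 1.* Write $K=K(P,P')$. Let $W$ be the vertical wall of $P$ and $W'$ the horizontal wall of $P'$. If these met, they would share a peg, and $K$ would be trivial by Lemma 2.1. So Proposition B applies. By Lemma 2.1(2) its chain represents $K$, and Proposition A gives the surface. ∎

## 3. Admissible chains give essential surfaces

### 3.1. Two lemmas

An element of $\Gamma$ is *primitive* if it belongs to a free basis. If $M,M'$ are centres, then $\iota_{M'}\iota_M$ covers a translation by an integer vector, so it lies in $\Gamma$.

**Lemma 3.1.** *Let $M,M'$ be centres such that $[M,M']$ contains a peg. Then $g=\iota_{M'}\iota_M$ is not a power of a primitive element of $\Gamma$.*

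*Proof.* By (X4), the images of $[M,M']$ under the group $\langle\iota_M,\iota_{M'}\rangle$ form a geodesic line $L$. The element $g$ translates $L$ by $2d(M,M')>0$, so $g\ne1$. By hypothesis, $L$ contains a peg.

Suppose $g$ is a nonzero power of a primitive element. By Nielsen's theorem [Ni], a primitive element of $\Gamma$ is determined up to conjugacy by its homology class. It is therefore represented by a closed Euclidean geodesic in $T\setminus\{o\}$. So $g$ has an axis $L'\subset X^\circ$.

Since $\iota_M$ conjugates $g$ to $g^{-1}$, the line $\iota_ML'$ is also an axis of $g$. Any two axes of $g$ are at bounded distance, so $L'$ and $\iota_ML'$ bound a convex flat strip. For $z\in L'$, the point $M$ is the midpoint of $[z,\iota_Mz]$, so $M$ lies on the middle line of this strip. That line is at bounded distance from $L$ and meets $L$, so it equals $L$.

If the strip has width zero, then $L=L'$ contains no peg, a contradiction. Otherwise a peg on $L$ is the centre of a small isometrically embedded Euclidean disc. The boundary circle of this disc embeds in a small metric sphere about the peg. But that sphere is homeomorphic to $\mathbb R$, again a contradiction. ∎

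Let $U$ be a compact, orientable, irreducible 3-manifold with connected boundary. Call a simple closed curve $C\subset\partial U$ *busting* if it is nonseparating and every compressing disc for $\partial U$ transverse to $C$ meets $C$ at least twice.

**Lemma 3.2.** *Let a properly embedded disc $E$ cut $U$ into $U'$ and $U''$, and let the simple closed curve $C\subset\partial U$ cross $\partial E$ in exactly two points. Close up the two arcs of $C$ by an arc $a\subset E$, obtaining curves $C'\subset\partial U'$ and $C''\subset\partial U''$. If $C'$ and $C''$ are busting, then so is $C$.*

*Proof.* The curve $C$ is nonzero in $H_1(\partial U)=H_1(\partial U')\oplus H_1(\partial U'')$, so it is nonseparating.

We use the following observation. If a properly embedded disc $\delta\subset U'$ meets $C'$ at most once, then $\partial\delta$ bounds a disc $\delta'\subset\partial U'$ disjoint from $C'$. Indeed, $\partial\delta$ bounds a disc $\delta'$ because $C'$ is busting. So $\partial\delta$ meets $C'$ an even number of times, hence not at all. Finally $C'\not\subset\delta'$, because $C'$ is nonseparating.

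Suppose some compressing disc $\Delta$ for $\partial U$ meets $C$ at most once. Choose one transverse to $E$ for which $\Delta\cap E$ has the fewest components. By irreducibility, none of the components is a circle.

If $\Delta\cap E=\emptyset$, say $\Delta\subset U'$, apply the observation to $\delta=\Delta$. The disc $E$ meets $C'$ and misses $\partial\Delta$, so it misses $\delta'$. Thus $\partial\Delta$ bounds a disc in $\partial U$, a contradiction.

Otherwise $\Delta$ has at least two outermost subdiscs, and one of them, $\delta$, misses $C$. Say $\delta\subset U'$, and let $\alpha=\delta\cap E$. We may choose $a$ to meet $\alpha$ at most once, so the observation applies to $\delta$. In particular, $\alpha$ misses $a$.

The arc $\alpha$ cuts $E$ into two half-discs. The one containing $a$ lies outside $\delta'$, so the other, $E_0$, lies in $\delta'$. The sphere $\delta\cup\delta'$ bounds a ball in $U'$ that misses $C$. Pushing $E_0$ across this ball and just past $\delta$ is an isotopy of $E$ supported away from $C$. It reduces the number of components of $\Delta\cap E$. Applying the inverse isotopy to $\Delta$ contradicts minimality. ∎

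### 3.2. Proof of Proposition A

**The surface.** Let $c_i\in T$ be the image of $\frac12\pi(P_i)$. Then $-c_i=c_i$, and $c_{i-1}\ne c_i$ because $k_i$ is primitive. Let $\kappa_i\subset T$ be the simple closed geodesic in the direction $k_i$ through $c_{i-1}$ and $c_i$.

For $0<i<n$, let $D_i\subset T$ be the disc of radius $\varepsilon$ about $c_i$. Put $D_0=D_n=\emptyset$. Take $\varepsilon$ so small that consecutive discs are disjoint and, for $0<i<n$, each of $\kappa_i$ and $\kappa_{i+1}$ meets $D_i$ in a single diameter. Choose $0<t_1<\dots<t_n<1$ and set
$$F=\bigcup_{i=1}^n\big(T\setminus\operatorname{int}(D_{i-1}\cup D_i)\big)\times\{t_i\}\ \ \cup\ \ \bigcup_{i=1}^{n-1}\partial D_i\times[t_i,t_{i+1}].$$
This is a closed connected surface of genus $n$.

**The knot lies on $F$.** Let $\gamma$ follow the chain, except that it avoids each intermediate peg $P_i$ along an arc of the metric sphere of radius $2\varepsilon$ about $P_i$. The projection of this arc to the plane may wind many times.

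While $\gamma$ runs along the $i$-th segment, the two strands of $K_\gamma$ project injectively onto $\kappa_i\setminus\operatorname{int}(D_{i-1}\cup D_i)$. So they can be flattened into level $t_i$. While $\gamma$ turns around $P_i$, the two strands are antipodal helices on the tube $\partial D_i\times[t_i,t_{i+1}]$. This places $K=K(P_0,P_n)$ on $F$.

Some closed curve in $(T\setminus D_1)\times\{t_1\}$ crosses $K$ exactly once. So $K$ is nonseparating on $F$.

**The two sides.** Put
$$U_0=V_0\cup (T\times[0,t_1]),\qquad U_n=(T\times[t_n,1])\cup V_1,$$
and for $0<i<n$ let $U_i$ be the genus two handlebody
$$U_i=(T\setminus\operatorname{int}D_i)\times[t_i,t_{i+1}].$$
The solid tube $D_i\times[t_i,t_{i+1}]$ is a 1-handle joining $U_{i-1}$ to $U_{i+1}$. So one side of $F$ is the boundary connected sum of the $U_i$ with $i$ even, and the other side is that of the $U_i$ with $i$ odd. In the standard case both sides are handlebodies.

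The cocore of each 1-handle meets $K$ twice. Cut each side along these cocores and close up the arcs of $K$ as in Lemma 3.2. We get pairs homeomorphic to $(U_i,K_i)$, where $K_0=\kappa_1\times\{t_1\}$ and $K_n=\kappa_n\times\{t_n\}$. For $0<i<n$, the curve $K_i$ consists of the two arcs
$$(\kappa_i\setminus\operatorname{int}D_i)\times\{t_i\},\qquad(\kappa_{i+1}\setminus\operatorname{int}D_i)\times\{t_{i+1}\},$$
together with the two helices on the $i$-th tube. Each $K_i$ is nonseparating, since a level curve crosses it once.

**Each $K_i$ is busting.** The curve $K_0$ has algebraic intersection number $\pm x_1$ with a meridian of the solid torus $U_0$, and $|x_1|\ge2$. So $K_0$ is busting. In the standard case $K_n$ is busting because $|y_n|\ge2$. In the satellite case it is busting because $\partial U_n$ is incompressible in $U_n$.

Now let $0<i<n$. Project $U_i$ to $T\setminus\{c_i\}$ and translate $c_i$ to $o$. This identifies $\pi_1(U_i)$ with $\Gamma$.

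Half of the projected loop $K_i$ travels from $c_{i-1}$ towards $c_i$ along the vector $k_i/2$, turns around $c_i$ through the same angle as $\gamma$ turns around $P_i$, and continues to $c_{i+1}$ along $k_{i+1}/2$. This half lifts to a path in $X^\circ$ from $M_i$ to $M_{i+1}$. The other half is its image under $z\mapsto-z$, traversed backwards. Hence the lift of the whole loop runs from $M_i$ to
$$\iota_{M_{i+1}}(M_i)=\iota_{M_{i+1}}\iota_{M_i}(M_i).$$
So $K_i$ represents the conjugacy class of $\iota_{M_{i+1}}\iota_{M_i}$. By admissibility and Lemma 3.1, it is not a power of a primitive element.

On the other hand, a curve on a genus two handlebody that crosses a compressing disc once is primitive. A curve that misses a compressing disc lies in a cyclic free factor, so it is a power of a primitive element. Therefore $K_i$ is busting.

**Conclusion.** By repeated use of Lemma 3.2, $K$ is busting on both sides of $F$. Since $K$ is nonseparating, a curve that is essential in $F\setminus K$ is essential in $F$. So the connected surface $F\cap E(K)$ is incompressible.

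A connected two-sided incompressible surface with boundary in a knot exterior, other than a disc, is essential unless it is a $\partial$-parallel annulus [Ha, Lemma 1.10]. In that event one side of $F$ would be a solid torus with a meridian disc meeting $K$ once. This is impossible because $K$ is busting. ∎

## 4. Admissible chains exist

A geodesic from $W$ to $W'$ is admissible, but it may fail the conditions $|x_1|\ge2$ and $|y_n|\ge2$. The next two lemmas deal with this. They are stated for columns and hold equally for rows.

**Lemma 4.1.** *Let $g$ be a vertical edge, and let $C^-$ and $C^+$ be the two columns containing it. Let $\ell^\pm$ be the boundary line of $C^\pm$ that does not contain $g$, and let $g'$ be an edge of $\ell^+$.*

*Then $\ell^-$ has an edge $[Q_0,Q_1]$ with the following property. If $\alpha_0$ and $\alpha_1$ are geodesics starting at $Q_0$ and $Q_1$, and each meets $g'$ but misses the interior of $g$, then $\alpha_0\cap\alpha_1=\emptyset$.*

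*Proof.* Choose coordinates in which $g=\{0\}\times[0,1]$ and $g'=\{1\}\times[j,j+1]$. For $a\in\{0,1\}$, let $Q_a=(-1,a-j)\in\ell^-$.

Let $0\le u\le 1$. The straight segment from $Q_a$ to $(1,j+u)\in g'$ meets the line $x=0$ at height $(a+u)/2\in[0,1]$. So it lifts to $C^-\cup C^+$ and is the geodesic between these points. It misses the interior of $g$ only if $u=a$, and then it has slope $j$.

Thus $\alpha_0$ and $\alpha_1$ start as parallel segments crossing $C^-$. With unit speed parametrizations,
$$d(\alpha_0(t),\alpha_1(t))=1\quad\text{for small }t.$$
By convexity, this distance is at least $1$ whenever both points are defined.

Suppose $\alpha_0(t_0)=\alpha_1(t_1)=z$, with $t_0\le t_1$ say. Then
$$t_1-t_0=d(\alpha_0(t_0),\alpha_1(t_0))\ge1.$$
So the path that runs along the edge from $Q_1$ to $Q_0$ and then along $\alpha_0$ to $z$ has length at most $t_1=d(Q_1,z)$. It is therefore a geodesic. It starts vertically and $\alpha_1$ does not, which contradicts uniqueness of geodesics. ∎

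**Lemma 4.2.** *Let $f$ and $g$ be distinct edges on the same boundary line of a column $C$. Suppose an admissible chain starts at a peg $Q$ on the other boundary line of $C$, and its first segment meets the interior of $g$. Let $m$ be the midpoint of $f$.*

*Then placing $\iota_m(Q)$ in front of $Q$ gives an admissible chain whose first segment meets the interior of $f$. The peg $\iota_m(Q)$ lies in the other column containing $f$, on the boundary line not containing $f$.*

*Proof.* The involution $\iota_m$ exchanges the two columns containing $f$. So $\iota_m(Q)$ lies where claimed, and $[\iota_m(Q),Q]$ is a segment with midpoint $m$.

Let $M$ be the midpoint of the old first segment. We must show that $[m,M]$ contains a peg. The old first segment crosses $g$ at horizontal distance $1$ from $Q$ and continues, so its horizontal length is an integer at least $2$. Hence $M$ lies on $g$ or is separated from $m$ by $g$.

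It follows that $[m,M]$ contains a point $z$ of the closed edge $g$. The geodesic $[m,z]$ runs along the boundary line containing $f$ and $g$. So it passes through an endpoint of $f$, which is a peg. ∎

### Proof of Proposition B

**Step 1: a gallery.** A *gallery* is a path in the tree of squares. Take a shortest gallery from a square with a side in $W$ to a square with a side in $W'$. It has positive length because $W\cap W'=\emptyset$, and it crosses no edge twice.

The first edge crossed is the vertical side of the first square opposite to its side in $W$. Indeed, crossing any other side leads to another square with a side in $W$. Similarly, the last edge crossed is the horizontal side of the last square opposite to its side in $W'$.

For a vertical edge $g$ crossed by the gallery, consider the column that the gallery occupies just before crossing $g$. Call its boundary line not containing $g$ the *back line* of $g$. For a horizontal edge $h$, define the *front line* of $h$ in the same way, using the row occupied just after crossing $h$. The back line of the first edge lies in $W$, and the front line of the last edge lies in $W'$.

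Between two consecutive vertical crossings the gallery stays in one column. If the crossings have opposite directions, the two edges lie on the same boundary line of that column. Otherwise they lie on opposite boundary lines. The same holds for horizontal crossings and rows.

Let $g_1,g_2,\dots$ be the vertical edges crossed, in order. Let $r$ be maximal such that the crossings of $g_1,\dots,g_r$ alternate in direction. Let $h_1,h_2,\dots$ be the horizontal edges crossed after $g_r$, listed in reverse order. Let $s$ be maximal such that the crossings of $h_1,\dots,h_s$ alternate in direction.

Put $g=g_r$ and $h=h_s$. The part of the gallery strictly between $g$ and $h$ has two properties.

- Its first vertical edge $g'$, if there is one, is crossed in the same direction as $g$.
- Its last horizontal edge $h'$, if there is one, is crossed in the same direction as $h$.

**Step 2: the middle of the chain.** We claim that there are a peg $Q$ on the back line of $g$ and a peg $Q'$ on the front line of $h$ such that $[Q,Q']$ meets the interiors of both $g$ and $h$.

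Suppose first that $g'$ does not exist. After reflecting and translating coordinates, the squares between $g$ and $h$ form a stack $[0,1]\times[0,k]$ with $k\ge1$, where
$$g=\{0\}\times[0,1],\qquad h=[0,1]\times\{k\}.$$
The straight segment from $(-1,-k)$ to $(1,k+1)$ passes through $(0,\frac12)\in g$ and $(\frac{2k-1}{2k+1},k)\in h$. Its lift proves the claim. The case in which $h'$ does not exist is symmetric.

Now suppose that both $g'$ and $h'$ exist. Lemma 4.1, applied to $g$ and $g'$, gives an edge $[Q_0,Q_1]$ on the back line of $g$. Applied to $h$ and $h'$, it gives an edge $[Q'_0,Q'_1]$ on the front line of $h$. Put
$$\alpha_{ab}=[Q_a,Q'_b]\qquad(a,b\in\{0,1\}).$$
By (X1), each of these four geodesics meets both $g'$ and $h'$.

Say that $\alpha_{ab}$ *fails at* $g$ if it misses the interior of $g$, and likewise for $h$. The geodesics $\alpha_{0b}$ and $\alpha_{1b}$ share an endpoint, so by Lemma 4.1 they do not both fail at $g$. Similarly, $\alpha_{a0}$ and $\alpha_{a1}$ do not both fail at $h$.

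Assume that each of the four fails at $g$ or at $h$.

- If $\alpha_{00}$ fails at $g$, then in turn $\alpha_{10}$ fails at $h$, $\alpha_{11}$ at $g$, and $\alpha_{01}$ at $h$.
- If $\alpha_{00}$ fails at $h$, then in turn $\alpha_{01}$ fails at $g$, $\alpha_{11}$ at $h$, and $\alpha_{10}$ at $g$.

In either case Lemma 4.1 gives
$$\alpha_{00}\cap\alpha_{11}=\emptyset\qquad\text{and}\qquad\alpha_{01}\cap\alpha_{10}=\emptyset.\tag{4.1}$$

Consider the gallery that starts at the square with side $[Q_0,Q_1]$ in the column before $g$, and runs along that column to $g$. It then follows our gallery through $h$, and runs along the row after $h$ to the square with side $[Q'_0,Q'_1]$. The union $\Omega$ of its squares is a convex disc by (X1) and (X3), so it contains all four geodesics.

The edges $[Q_0,Q_1]$ and $[Q'_0,Q'_1]$ are disjoint arcs of $\partial\Omega$. So for one of the two pairs in (4.1), the endpoints are linked on $\partial\Omega$, and the geodesics must meet. This contradiction proves the claim.

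**Step 3: the two ends.** Subdivide $[Q,Q']$ at its pegs. This is an admissible chain. It starts on the back line of $g_r$, and its first segment meets the interior of $g_r$, since a column has no pegs in its interior. Likewise, it ends on the front line of $h_s$, and its last segment meets the interior of $h_s$.

For $i=r,r-1,\dots,2$ in turn, apply Lemma 4.2 to the edges $g_{i-1}$ and $g_i$. The resulting admissible chain starts on the back line of $g_1$, which lies in $W$. Its first segment meets the interior of $g_1$, so its horizontal length is an integer greater than $1$.

The last segment has not changed. Extend that end in the same way, using $h_s,\dots,h_1$. The resulting admissible chain runs from $W$ to $W'$ and has $|x_1|\ge2$ and $|y_n|\ge2$. ∎

This completes the proof of Theorem 1.

## 5. Satellites, consequences and an example

*Proof of Theorem 2.* Write the pattern as $K(P,P')$, and let $W$ be the vertical wall of $P$. The wrapping number is nonzero, so $P'\notin W$ by Lemma 2.1. Take a shortest gallery from a square with a side in $W$ to a square containing $P'$. Let $W_1$ be the vertical wall containing the opposite side of the first square.

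We first show that $P'\notin W_1$. Otherwise, by Lemma 2.1(2), the pattern is $K_\gamma$ for a path $\gamma$ that crosses the first square and then stays close to $W_1$. Normalize so that $W$ lies over $x=0$ and $W_1$ lies over $x=1$. Then $K_\gamma$ meets the annulus $\{x=\frac14\}\times[0,1]$ exactly once. This annulus extends to a meridian disc, contradicting the hypothesis on the wrapping number.

So the gallery has positive length, and as in Step 1 its first edge $g_1$ lies in $W_1$. Define $g_1,\dots,g_r$ as in Step 1. They all lie in $W_1$. Let $\ell^+$ be the far boundary line of the column entered through $g_r$.

If the gallery crosses another vertical edge, let $g'$ be the next one. It lies on $\ell^+$. If not, then $P'$ lies in this column but not in $W_1$, so $P'\in\ell^+$. In that case let $g'$ be an edge of $\ell^+$ containing $P'$.

Apply Lemma 4.1 to $g_r$ and $g'$. The geodesics $[Q_0,P']$ and $[Q_1,P']$ both meet $g'$ and share an endpoint, so one of them meets the interior of $g_r$. Extend it backwards by Lemma 4.2, as in Step 3. We obtain an admissible chain from $W$ to $P'$ with $|x_1|\ge2$. The satellite case of Proposition A now applies. ∎

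*Proof of Corollary 3.* Let $F$ be the genus $n$ surface from Theorem 1.

(1) The incompressible surface $F\cap E(K)$ has free fundamental group of rank $2n-1$. It cuts $E(K)$ into two handlebodies of genus $n$, and van Kampen's theorem applies.

(2) If $K$ is not a torus knot, then $n\ge2$. Perform surgery along the framing given by $F$. The surface $F\cap E(K)$ caps off to a closed surface of genus $n-1$. Each side of it is a handlebody with a 2-handle attached along $K$.

Jaco's handle addition lemma [Ja] says that if a simple closed curve on a handlebody has incompressible complement in the boundary, then attaching a 2-handle along it gives a manifold whose boundary is incompressible or a sphere. This applies to both sides.

(3) This follows from Theorem 1 and the degree one theorem of [OR] quoted in the introduction. ∎

**The boundary slope.** In the standard case, orient $S^3$ so that a curve of class $(x,y)$ on one level torus has linking number $xy'$ with a curve of class $(x',y')$ on a higher one. On the surface $F$ of Proposition A, the knot is homologous to the sum of level curves of classes $k_1,\dots,k_n$. The boundary slope of $F\cap E(K)$ is the linking number of $K$ with its push-off from $F$, so it equals
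$$\sum_{i=1}^n x_iy_i+2\sum_{i<j}x_iy_j.\tag{5.1}$$

**Dunfield's knot.** The knot $k6_{36}$ is obtained from the $(5,17)$ torus braid by adding a negative full twist on four strands [Du]. Equivalently, it is the $(5,12)$ torus knot with one strand making one extra meridional loop outside the other four. So it is the (1,1)-knot $K_\gamma$, where $\pi\gamma$ runs straight from $(0,0)$ almost to $(5,12)$, and then straight to $(5,13)$.

The triangle with vertices $(0,0)$, $(5,12)$, $(5,13)$ has two interior lattice points, $(2,5)$ and $(4,10)$. Pulling the path taut gives a chain with
$$k_1=(2,5),\qquad k_2=(2,5),\qquad k_3=(1,3).$$
This chain satisfies the hypotheses of Proposition A. So $k6_{36}$ has a Neuwirth surface that is a Heegaard surface of genus three. By (5.1), its slope is
$$(10+10+3)+2(10+6+6)=67.$$
Up to the orientation of $S^3$, this agrees with the entry $-67$ in Dunfield's computed list $\{-77,-71,-211/3,-69,-67\}$ of strict boundary slopes.
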